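\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title[The geometric entropy formula]{A short proof of the geometric entropy formula for Patterson-Sullivan currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric entropy $h_T(\mu)$ of a geodesic current $\mu$ on a free group $F$ is the best uniform exponential decay rate of $\mu$ on the cylinders of a tree $T$ in Outer space. Kapovich and Nagnibeda computed it for the Patterson-Sullivan current of one tree, measured in another tree.

We give a short proof of their formula. We observe that $h_T(\mu)$ is also the decay rate of $\mu(K\cap gK)$, $g\in F$, for any large compact set $K\subseteq\partial^2F$. One set $K$ serves both trees, so their cylinders need not be compared. The same observation removes the tameness hypothesis from the Kapovich-Nagnibeda comparison inequality.
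\end{abstract}

\maketitle

\section{Introduction}

The Outer space of Culler and Vogtmann \cite{CV} does for a free group what Teichm\"uller space does for a surface. Fix a free group $F$ of finite rank at least two. A point of the nonprojectivized Outer space $cv(F)$ is an $\mathbb R$-tree $T$ on which $F$ acts by isometries, freely, discretely and minimally. Write $\|g\|_T=\min_{x\in T}d_T(x,gx)$ for the translation length of $g\in F$. Two trees are compared through the \emph{extremal distortion}
\[
\Lambda(T,T')=\sup_{g\ne1}\frac{\|g\|_{T'}}{\|g\|_T},
\]
which underlies the Lipschitz metric on Outer space \cite{FM}. Orbit maps $F\to T$ are quasi-isometries. Hence $0<\Lambda(T,T')<\infty$, and the boundary $\partial T$ is identified with $\partial F$ by a canonical equivariant homeomorphism.

Let $\partial^2F$ be the space of ordered pairs of distinct points of $\partial F$. Given $T\in cv(F)$, we view it as the space of oriented lines in $T$. A \emph{geodesic current} is an $F$-invariant Borel measure on $\partial^2F$ giving finite mass to compact sets. The use of currents goes back to Bonahon's work on surfaces \cite{Bo}; for free groups see \cite{Ka}.

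Each tree carries a distinguished current. Choose a vertex $o\in T$ and put $|g|_T=d_T(o,go)$. The \emph{volume entropy} $h(T)$ is the critical exponent of the series $\Pi(s)=\sum_{g\in F}e^{-s|g|_T}$. A \emph{Patterson-Sullivan measure} is a weak limit on $T\cup\partial T$
\begin{equation}\label{eq:nu}
\nu=\lim_{n\to\infty}\frac1{\Pi(s_n)}\sum_{g\in F}e^{-s_n|g|_T}\delta_{go},\qquad s_n\searrow h(T).
\end{equation}
It is a probability measure on $\partial T$, and its measure class is independent of the choices \cite{Coor}. Up to a positive factor, exactly one current in the measure class of $\nu\times\nu$ is invariant under the flip $(\xi,\zeta)\mapsto(\zeta,\xi)$; see \cite{Fur,BF}. By definition, this is the \emph{Patterson-Sullivan current} $\mu_T$. These currents were used in \cite{KN1} to embed projectivized Outer space in the space of projective currents, and in \cite{KL} to estimate $\Lambda(T,T')$.

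For distinct $x,y\in T$, the \emph{cylinder} $Cyl_{[x,y]}\subseteq\partial^2F$ consists of the lines that pass through $x$ and then through $y$. Kapovich and Nagnibeda \cite{KN2} defined the \emph{geometric entropy} of a current $\mu$ by
\[
h_T(\mu)=\liminf_{d_T(x,y)\to\infty}\frac{-\log\mu(Cyl_{[x,y]})}{d_T(x,y)},
\]
where $-\log0=\infty$. Our purpose is to give a short proof of their main theorem.

\begin{theor}[Kapovich-Nagnibeda]\label{A} (Section~\ref{sect:main}.)
Let $T\in cv(F)$ have Patterson-Sullivan current $\mu_T$. Then
\begin{enumerate}
\item $h_T(\mu_T)=h(T)$;
\item every $T'\in cv(F)$ satisfies
\[
h_{T'}(\mu_T)=h(T)\inf_{g\ne1}\frac{\|g\|_T}{\|g\|_{T'}}=\frac{h(T)}{\Lambda(T,T')}.
\]
\end{enumerate}
\end{theor}

The difficulty is that $\mu_T$ is easy to evaluate on cylinders of $T$, while $h_{T'}$ involves cylinders of $T'$. The proof in \cite{KN2}, the only one we know in the literature, moves cylinders in both directions along a quasi-isometry by means of bounded cancellation. It controls the resulting errors with a class of \emph{tame} currents, shows that tameness is independent of the tree, and then proves the two inequalities in (2) separately. We replace these steps by the following description of the entropy. Here $g\to\infty$ means that $g$ leaves every finite subset of $F$.

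\begin{theor}\label{B} (Section~\ref{sect:ge}.)
For each $T\in cv(F)$ there is a compact set $K_T\subseteq\partial^2F$ such that, for every compact $K$ with $K_T\subseteq K\subseteq\partial^2F$ and every current $\mu$,
\[
h_T(\mu)=\liminf_{g\to\infty}\frac{-\log\mu(K\cap gK)}{|g|_T}.
\]
\end{theor}

The numerator no longer mentions a tree. For $\mu=\mu_T$ it equals $h(T)|g|_T+O(1)$, and dividing it by $|g|_{T'}$ gives Theorem~\ref{A}. Theorem~\ref{B} also has quick consequences for arbitrary currents.

\begin{corol}\label{C} (Section~\ref{sect:main}.)
For all $T,T'\in cv(F)$ and every current $\mu\ne0$,
\begin{enumerate}
\item $h_{T'}(\mu)\ge h_T(\mu)/\Lambda(T,T')$;
\item $h_T(\mu)\le h(T)$.
\end{enumerate}
\end{corol}

In \cite{KN2}, part (1) is proved for tame currents, and part (2) is obtained through Hausdorff dimension.

Apart from Theorem~\ref{B}, the proof of Theorem~\ref{A} has two ingredients. Both are known, and we prove both, so that we assume only the definitions above and elementary facts about actions on trees. The first, Lemma~\ref{lem:length}, is a form of \cite[Lemma 2.9]{KN2}. Our proof adapts to graphs a remark on free groups by Delzant, Guichard, Labourie and Mozes \cite[Section 4.2]{DGLM}, in the spirit of \cite{AMS}. The second, Proposition~\ref{prop:ps}, is the cylinder estimate that \cite{KN2} quotes from \cite{KN1}. We derive it by the classical construction of Patterson and Sullivan \cite{Pa,Su}.

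The ideas behind Theorem~\ref{B} also have precedents. Compactness at infinity is the source of Cooper's bounded cancellation lemma \cite{Coo}, and sets of lines meeting two distant balls are a basic tool in Roblin's orbit counting \cite{Ro}. For general hyperbolic groups, the closest later results we know are those of Cantrell and Tanaka \cite{CT}, on pointwise decay rates of a Patterson-Sullivan measure in a second metric, and of Cantrell and Reyes \cite[Theorem 1.1]{CR}, whose optimal comparison of Gromov products strengthens Lemma~\ref{lem:length}. Neither is used here.

\section{Outer space and extremal distortion}

\begin{conv}
We regard $T\in cv(F)$ as the universal cover of the finite metric graph $T/F$, with all vertices of degree at least three. Each $g\ne1$ translates a line of $T$, its axis, by $\|g\|_T>0$. Changing the base vertex changes $|g|_T$ by a bounded amount, and $|g|_T\to\infty$ if and only if $g\to\infty$.
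\end{conv}

\begin{lem}\label{lem:length}
For $T,T'\in cv(F)$ we have
\[
\liminf_{g\to\infty}\frac{|g|_T}{|g|_{T'}}=\inf_{g\ne1}\frac{\|g\|_T}{\|g\|_{T'}}.
\]
\end{lem}

\begin{proof}
Call the right side $\lambda$. For $g\ne1$ we have $|g^n|_T/|g^n|_{T'}\to\|g\|_T/\|g\|_{T'}$, so the left side is at most $\lambda$.

Let $o'$ be the base vertex of $T'$. Represent $g\ne1$ by the reduced loop in $T'/F$ to which $[o',go']$ projects. Its length is $|g|_{T'}$, and this equals $\|g\|_{T'}$ if the loop is cyclically reduced.

For each edge $e$ issuing from $o'$, some $a_e\in F$ has a loop of the form $e\cdots e^{-1}$. Indeed, the ends beyond $e$ form a nonempty open subset of $\partial F$. In a free basis, they therefore include all infinite reduced words with some prefix $w$. Take $a_e=wcw^{-1}$, where $c$ is a basis letter and $w$ does not end in $c^{\pm1}$. Both ends of the axis of $a_e$ lie beyond $e$, so both segments $[o',a_e^{\pm1}o']$ begin with $e$.

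Now let $g\ne1$. If its loop is cyclically reduced, put $a=1$. Otherwise its loop has the form $f\cdots f^{-1}$, and we put $a=a_e$ with $e\ne f$. The loop $f\cdots f^{-1}e\cdots e^{-1}$ of $ga$ is then cyclically reduced. In both cases
\[
\lambda|g|_{T'}\le\lambda\|ga\|_{T'}\le\|ga\|_T\le|g|_T+|a|_T.
\]
Since $a$ ranges over a finite set, the lower limit is at least $\lambda$.
\end{proof}

\section{Geometric entropy in terms of compact sets}\label{sect:ge}

\begin{notation}
Let $T\in cv(F)$. For distinct vertices $x,y$, let $S(x,y)\subseteq\partial F$ be the set of ends $\xi$ such that the ray $[x,\xi)$ contains $y$. It is nonempty, compact and open, and
\[
Cyl_{[x,y]}=S(y,x)\times S(x,y).
\]
Let $L_x\subseteq\partial^2F$ be the set of lines through the vertex $x$. It is the union of the cylinders of the edges issuing from $x$, so it is compact and open. The sets $L_x$ cover $\partial^2F$, and
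\begin{equation}\label{eq:L}
gL_x=L_{gx},\qquad L_x\cap L_y=Cyl_{[x,y]}\cup Cyl_{[y,x]}\quad(x\ne y).
\end{equation}
Fix a finite set $D$ of vertices meeting every orbit of vertices, and put $K_T=\bigcup_{x\in D}L_x$.
\end{notation}

\begin{lem}\label{lem:cover}
Let $K\subseteq\partial^2F$ be compact and contain $K_T$. There is a finite set $P$ of vertices such that, for all $x,y\in D$ and all but finitely many $g\in F$,
\[
Cyl_{[x,gy]}\ \subseteq\ K\cap gK\ \subseteq\ \bigcup_{p,q\in P}\big(Cyl_{[p,gq]}\cup Cyl_{[gq,p]}\big).
\]
All the segments here have length $|g|_T+O(1)$, with a constant independent of $g$.
\end{lem}

\begin{proof}
By compactness, $K\subseteq\bigcup_{p\in P}L_p$ for some finite $P$. Thus
\[
L_x\cap L_{gy}\subseteq K\cap gK\subseteq\bigcup_{p,q\in P}L_p\cap L_{gq}.
\]
The length estimate is the triangle inequality. It shows that the segments are nondegenerate for all but finitely many $g$, and then \eqref{eq:L} applies.
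\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $r$ be the lower limit in the statement. Neither $r$ nor $h_T(\mu)$ is affected by bounded changes in the numerators and denominators. A segment has the same cylinder as the smallest edge-path containing it, so $h_T(\mu)$ may be computed from segments joining vertices.

Every such segment is a translate of some $[x,gy]$ with $x,y\in D$. As $\mu$ is invariant, the first inclusion of Lemma~\ref{lem:cover} gives $h_T(\mu)\ge r$. By the second inclusion, for all but finitely many $g$ some segment of length $|g|_T+O(1)$ has a cylinder of measure at least $\mu(K\cap gK)/(2|P|^2)$. Hence $h_T(\mu)\le r$.
\end{proof}

\section{Patterson-Sullivan currents}

\begin{prop}\label{prop:ps}
Let $T\in cv(F)$. Uniformly over distinct vertices $x,y$ of $T$,
\[
-\log\mu_T(Cyl_{[x,y]})=h(T)\,d_T(x,y)+O(1).
\]
\end{prop}

\begin{proof}
Write $h=h(T)$ and $d=d_T$. The function $b_x(z)=d(x,z)-d(o,z)$ depends only on the projection of $z$ to $[o,x]$, so it extends continuously to the compact space $T\cup\partial T$. Since $e^{-s_nb_x}\to e^{-hb_x}$ uniformly, \eqref{eq:nu} gives
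\[
\nu_x:=e^{-hb_x}\nu=\lim_{n\to\infty}\frac1{\Pi(s_n)}\sum_{g\in F}e^{-s_nd(x,go)}\delta_{go}.
\]
The last expression shows that $g_*\nu_x=\nu_{gx}$. So the common support of the $\nu_x$ is $F$-invariant. It is all of $\partial F$, because every orbit in $\partial F$ is dense.

On $S(x,y)$ we have $b_x-b_y=d(x,y)$, that is, $\nu_x=e^{-hd(x,y)}\nu_y$. The same holds with $x$ and $y$ exchanged, and therefore
\begin{equation}\label{eq:glue}
\nu_x\times\nu_x=e^{-hd(x,y)}\,\nu_x\times\nu_y=\nu_y\times\nu_y\qquad\text{on }Cyl_{[x,y]}.
\end{equation}
By \eqref{eq:L}, the measures $(\nu_x\times\nu_x)|_{L_x}$ agree on overlaps and so define a measure on $\partial^2F$. It is finite on compact sets, invariant under $F$ and the flip, and in the class of $\nu\times\nu$. Thus it is $\mu_T$, up to a constant factor that we may ignore. By \eqref{eq:glue},
\[
\mu_T(Cyl_{[x,y]})=e^{-hd(x,y)}\,\nu_x(S(y,x))\,\nu_y(S(x,y)).
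\]
The last two factors are positive. They depend only on the orbits of the first and last oriented edges of $[x,y]$, so they take finitely many values.
\end{proof}

\section{Geometric entropy as a function of the tree}\label{sect:main}

\begin{proof}[Proof of Theorem~\ref{A}]
Put $K=K_T\cup K_{T'}$. Lemma~\ref{lem:cover} in the tree $T$ and Proposition~\ref{prop:ps} give
\[
-\log\mu_T(K\cap gK)=h(T)|g|_T+O(1)\qquad\text{as }g\to\infty.
\]
Theorem~\ref{B} in the tree $T'$ and Lemma~\ref{lem:length} now give
\[
h_{T'}(\mu_T)=\liminf_{g\to\infty}\frac{h(T)|g|_T+O(1)}{|g|_{T'}}=h(T)\inf_{g\ne1}\frac{\|g\|_T}{\|g\|_{T'}}=\frac{h(T)}{\Lambda(T,T')}.
\]
This is (2), and (1) is the case $T'=T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Again put $K=K_T\cup K_{T'}$. Rescaling $\mu$ does not change its entropies, so assume $\mu(K)\le1$.

(1) For $g\ne1$, both factors on the right of
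\[
\frac{-\log\mu(K\cap gK)}{|g|_{T'}}=\frac{-\log\mu(K\cap gK)}{|g|_T}\cdot\frac{|g|_T}{|g|_{T'}}
\]
are nonnegative. Take lower limits and apply Theorem~\ref{B} and Lemma~\ref{lem:length}.

(2) Every line of $T$ passes through infinitely many vertices, so it lies in $gK$ for infinitely many $g$. Hence $\mu(K)>0$ and $\sum_g\mu(K\cap gK)=\infty$. If $s<h_T(\mu)$, then Theorem~\ref{B} gives $\mu(K\cap gK)\le e^{-s|g|_T}$ for all but finitely many $g$. So $\Pi(s)$ diverges, and $s\le h(T)$.
\end{proof}

\end{document}
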